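\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Ng}{\mathcal{N}}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\ve}{\varepsilon}
\newcommand{\se}{\sigma_{\mathrm{ess}}}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[A sharp threshold for standing waves]{A sharp threshold for standing waves of Schr\"odinger equations with Kato class potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Standing wave, connecting orbit, resonance, Kato class, essential spectrum}

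\begin{document}

\begin{abstract}
\'Cwiszewski and Kokocki found standing waves and connecting orbits for asymptotically linear Schr\"odinger equations with Kato class potentials. They assume that the indices at zero and at infinity differ and that the Lipschitz constant of the nonlinearity does not reach the essential spectrum. We determine how far the last assumption can be removed. A nonlinear Persson formula, involving only the primitive of the nonlinearity, defines a threshold $\Lambda$ for the frequency $\lambda$. For $\lambda<\Lambda$ there is a nonzero standing wave of finite energy and, if zero is an isolated solution, a connecting orbit, although the Palais--Smale condition and Rybakowski's admissibility may fail. For odd nonlinearities the difference of the indices bounds the number of such waves from below. For $\lambda>\Lambda$ and uniform linearizations there is still a nonzero bounded standing wave. For $\lambda=\Lambda$ there may be none, in every dimension.
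\end{abstract}

\maketitle

\section{Introduction}
This paper is concerned with nonzero solutions of
$$
-\Delta u+V(x)u-\lambda u=f(x,u),\quad x\in\R^N, \leqno{(E)_\lambda}
$$
which for odd $f$ are the profiles of standing waves $e^{-i\lambda t}u(x)$ of a nonlinear Schr\"odinger equation. We also look for orbits joining them to zero in the parabolic problem
$$
u_t=\Delta u-V(x)u+\lambda u+f(x,u). \leqno{(P)_\lambda}
$$
The potential belongs to the Kato class, that is, $\|\int_0^te^{s\Delta}|V|\,ds\|_{L^\infty}\to0$ as $t\to0^+$. This class contains the many-particle Coulomb potentials. We write $A=-\Delta+V$ for the self-adjoint operator with form domain $H^1=H^1(\R^N)$. The following conditions are assumed throughout.
\begin{itemize}
\item[$(f1)$] $f$ is measurable in $x$ and $f(x,0)=0$.
\item[$(f2)$] $|f(x,s)-f(x,t)|\le l(x)|s-t|$ for some $l\in L^\infty(\R^N)$.
\item[$(L_0)$] $f(x,s)/s\to\alpha(x)$ as $s\to0$, for a.e.\ $x$.
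\item[$(L_\infty)$] $f(x,s)/s\to\omega(x)$ as $|s|\to\infty$, for a.e.\ $x$.
\end{itemize}
Put $g(x,s):=f(x,s)-\omega(x)s$, let $F,G$ be the primitives of $f,g$ vanishing at $s=0$, and set
\[
A_0:=A-\alpha-\lambda,\qquad A_\infty:=A-\omega-\lambda,\qquad X_0:=\ker A_\infty .
\]
In the \emph{resonant case} $X_0\ne\{0\}$ we use one of the following conditions.
\begin{itemize}
\item[$(LL)_\pm$] $g$ is bounded and $\int\liminf_{t\to+\infty}\big(\pm g(x,t\varphi)\varphi\big)\,dx>0$ for all $\varphi\in X_0\setminus\{0\}$.
\item[$(R)_\pm$] For some $\theta\in(0,1)$ we have $|g(x,s)|\le C|s|^\theta$, and $\pm\|\varphi\|_{L^2}^{-2\theta}\int G(x,\varphi)\,dx\to+\infty$ as $\|\varphi\|_{L^2}\to\infty$, $\varphi\in X_0$.
\end{itemize}
The first is the Landesman--Lazer condition. The second is Tang's form \cite{Ta} of the Ahmad--Lazer--Paul condition \cite{ALP}. It is weaker (Lemma \ref{lem:LL}) and admits unbounded $g$. Let $k_0$ and $k_\infty$ be the dimensions of the negative spectral subspaces of $A_0$ and $A_\infty$, except that under $(LL)_+$ or $(R)_+$ we add $\dim X_0$ to $k_\infty$.

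An \emph{orbit from $0$} (\emph{to $0$}) is a nonzero solution $u:\R\to H^1$ of $(P)_\lambda$ with relatively compact range such that $u(t)\to0$ as $t\to-\infty$ (as $t\to+\infty$). Its limit set at the other end consists of nonzero solutions of $(E)_\lambda$.

The principle that $k_0\ne k_\infty$ forces a nonzero solution goes back to Amann and Zehnder \cite{AZ}. \'Cwiszewski and Kokocki \cite[Theorems 1.1 and 1.2]{CK} established it for Kato class potentials and obtained an orbit from or to $0$. They treat the nonresonant case, and the resonant case with $\omega=0$ and $(LL)_\pm$, under the hypothesis
$$
\hat\varrho(l):=\lim_{R\to\infty}\esssup_{|x|\ge R}l(x)<\inf\se(A)-\lambda. \leqno{(f3)}
$$
We ask what remains true without $(f3)$. Let $B_R=\{|x|<R\}$ and $H^1_R:=\{u\in H^1: u=0\text{ a.e.\ in }B_R\}$. The answer depends on the number
\begin{equation}\label{eq:Lambda}
\Lambda=\Lambda(V,f):=\lim_{R\to\infty}\ \inf_{u\in H^1_R\setminus\{0\}}\frac{\int\big(|\nabla u|^2+Vu^2-2F(x,u)\big)\,dx}{\int u^2\,dx}.
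\end{equation}
For $f=0$ this is Persson's formula for $\inf\se(A)$. Hence
\begin{equation}\label{eq:lower}
\Lambda\ge\inf\se(A)-\hat\varrho\Big(\sup_{s\ne0}\frac{2F(\cdot,s)}{s^2}\Big)\ge\inf\se(A)-\hat\varrho(l),
\end{equation}
so $(f3)$ implies $\lambda<\Lambda$. If $V\to0$ at infinity and $f=f(s)$, then test functions that are constant on large balls give $\Lambda=-\sup_{s\neq 0} 2F(s)/s^2$.

Our main result concerns frequencies below the threshold.

\begin{theorem}\label{th:below}
Let $\lambda<\Lambda$ and $\ker A_0=\{0\}$, and suppose that $X_0=\{0\}$ or that one of the conditions $(R)_\pm$ holds. If $k_0\ne k_\infty$, then $(E)_\lambda$ has a nonzero solution in $D(A)\cap L^\infty$. Moreover, if $0$ is isolated among the $H^1$ solutions, then there is an orbit from $0$ or to $0$. This isolation is automatic if $(f3)$ holds or if the limit $(L_0)$ is uniform in $x$.
\end{theorem}

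For odd $f$ we can count the solutions and determine the direction of the orbits.

\begin{theorem}\label{th:odd}
Under the assumptions of Theorem \ref{th:below}, let $f$ be odd in $s$. Then $(E)_\lambda$ has at least $|k_0-k_\infty|$ pairs $\pm u$ of nonzero $H^1$ solutions. If the number of $H^1$ solutions is finite, then at least $|k_0-k_\infty|$ such pairs are limits of orbits from $0$ when $k_0>k_\infty$, and of orbits to $0$ when $k_0<k_\infty$.
\end{theorem}

Above the threshold a bounded standing wave exists, whatever the indices are.

\begin{theorem}\label{th:above}
Let $\inf\se(A_\infty)>0$, let the limit $(L_\infty)$ be uniform in $x$, and suppose that $X_0=\{0\}$ or that one of the conditions $(LL)_\pm$ holds. Then $(E)_\lambda$ has a nonzero weak solution in $L^\infty\cap H^1_{\rm loc}$ in each of the following cases:
\begin{itemize}
\item[(i)] $\lambda>\Lambda$ and the limit $(L_0)$ is uniform in $x$;
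\item[(ii)] $k_\infty<k_0\le\infty$ and $f(x,\cdot)\in C^1(\R)$ for a.e.\ $x$.
\end{itemize}
\end{theorem}

At the threshold the conclusion can fail.

\begin{theorem}\label{th:at}
For every $N\ge1$ there are a bounded $V$, a number $\lambda<\inf\se(A)$, and a bounded $f$, odd and smooth in $s$, such that $\inf\sigma(A_0)>0$, $k_0=0$, $k_\infty=1$, and
\begin{itemize}
\item[(i)] $\lambda=\Lambda$, and $0$ is the only bounded solution of $(E)_\lambda$.
\end{itemize}
One can arrange either $X_0=\{0\}$, or $\dim X_0=1$ and $(LL)_+$. For $N=1$ the limits $(L_0)$, $(L_\infty)$ are uniform and $V,\alpha$ have compact support. For $N=1$ all this remains true with (i) replaced by
\begin{itemize}
\item[(ii)] $\lambda>\Lambda$, and $0$ is the only $H^1$ solution of $(E)_\lambda$.
\end{itemize}
\end{theorem}

Thus the inequality $\lambda<\Lambda$ in Theorem \ref{th:below} cannot be relaxed to $\lambda\le\Lambda$ in any dimension. If both limits are uniform, for instance if $f=f(s)$, then the hypotheses of \cite{CK} with $(f3)$ deleted give a nonzero bounded standing wave whenever $\lambda\ne\Lambda$. The remaining value is a true exception, at least for $N=1$. We do not decide whether an example with uniform limits exists for $N\ge2$, or whether the orbit in Theorem \ref{th:below} exists when $0$ is not isolated.

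Theorem \ref{th:below} extends both criteria of \cite{CK} (see Remark \ref{rem:CK}), which in turn extend \cite{CK1}. The other closest results are those of Prizzi \cite{Pr} on the Conley index and of Liu, Su and Weth \cite{LSW} on Palais--Smale sequences. They keep the quotient $f(x,s)/s$ below the essential spectrum for large $|x|$, and this gives compactness on bounded subsets of $H^1$. By \eqref{eq:lower}, our condition allows the quotient to exceed $\inf\se(A)-\lambda$ by any amount, and that compactness can then fail (Remark \ref{rem:PS}). A different situation, in which the slope at infinity reaches the essential spectrum, is studied under structural assumptions in \cite{JT,SM,Li}.

We do not use the Conley index. Instead we minimize the energy outside a ball, with values $\pm M$ on the ball. The minimizers are square integrable, and they confine a trajectory with compactly supported initial value as long as its amplitude is at most $M$. The dissipation of energy then bounds $M$. This gives compactness for enough trajectories to run a homological argument. Minimizers as barriers for a heat flow are familiar from Aubry--Mather theory \cite{LV}, and compactly supported data are used to gain compactness for autonomous equations in \cite{FP}. The topological ingredients are local linking \cite{Liu} and the Borsuk--Ulam argument of \cite{Cl}. The $L^\infty$ estimates off the kernel are related to those of \cite{KS,CK}.

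Section \ref{sec:energy} collects properties of the energy. The barriers are constructed in Section \ref{sec:barriers} and applied to the semiflow in Section \ref{sec:compact}. Section \ref{sec:trunc} prepares the case $\lambda>\Lambda$, and the four theorems are proved in Section \ref{sec:proofs}. The known results that we use are stated in the Appendix.

\section{Properties of the energy}\label{sec:energy}
We write $\|\cdot\|$ for the norm of $H^1$, $\|\cdot\|_p$ for the norm of $L^p$, and $q_0,q_\infty$ for the quadratic forms of $A_0,A_\infty$. We put $\ell:=\|l\|_\infty$ and often omit the variable $x$. The energy is
\[
\E(u):=\frac12\int\big(|\nabla u|^2+(V-\lambda)u^2\big)-\int F(u)=\frac12q_\infty(u)-\int G(u).
\]
The rescaled functionals $\E_t(u):=t^{-2}\E(tu)$ satisfy, uniformly in $t>0$,
\begin{equation}\label{eq:garding}
\E_t(u)\ge\tfrac14\|u\|^2-C\|u\|_2^2,\qquad|\E_t(u)-\E_t(v)|\le C(\|u\|+\|v\|)\|u-v\|.
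\end{equation}
By dominated convergence, $\E_t\to\frac12q_0$ as $t\to0$ and $\E_t\to\frac12q_\infty$ as $t\to\infty$. By \eqref{eq:garding} the convergence is uniform on compact sets.

If $\lambda<\Lambda$, then \eqref{eq:Lambda} and \eqref{eq:garding} give $R_0,c_0>0$ such that
\begin{equation}\label{eq:coercive}
\E_t(u)\ge c_0\|u\|^2\quad\text{for }u\in H^1_{R_0},\ t>0.
\end{equation}
The same bound follows for $\frac12q_0$ and $\frac12q_\infty$. By Persson's formula, $\inf\se(A_0)>0$ and $\inf\se(A_\infty)>0$.

The next lemma is a splitting of Brezis--Lieb type.

\begin{lemma}\label{lem:split}
Let $\lambda<\Lambda$, $v_n\rightharpoonup v$ in $H^1$ and $t_n>0$. Then
\[
\E_{t_n}(v_n)\ge\E_{t_n}(v)+c_0\|v_n-v\|_2^2+o(1).
\]
In particular, $\E$ is weakly sequentially lower semicontinuous.
\end{lemma}
\begin{proof}
The sequence $w_n:=v_n-v$ is bounded and tends to $0$ in $L^2_{\rm loc}$, so $\int|vw_n|\to0$. Since $|F(a+b)-F(a)-F(b)|\le\ell|ab|$, we get $\E_{t_n}(v_n)=\E_{t_n}(v)+\E_{t_n}(w_n)+o(1)$. Take smooth $\chi_1,\chi_2\ge0$ with $\chi_1^2+\chi_2^2=1$, $\chi_1\in C_c^\infty$ and $\chi_2=0$ on $B_{R_0}$. The localization errors are bounded by $C\int_{\operatorname{supp}\chi_1}w_n^2$. Hence \eqref{eq:garding} and \eqref{eq:coercive} give
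\[
\E_{t_n}(w_n)=\E_{t_n}(\chi_1w_n)+\E_{t_n}(\chi_2w_n)+o(1)\ge c_0\|w_n\|_2^2+o(1).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:link}
Let $\lambda<\Lambda$ and $\ker A_0=\{0\}$, and let $\Pi$ be the spectral projection of $A_0$ for $(-\infty,0)$. There are $r_0>0$ and a subspace $Z_0\subset C_c^\infty$, mapped isomorphically onto $\operatorname{ran}\Pi$ by $\Pi$, such that for $0<\|u\|\le r_0$,
\[
\E(u)<0\ \text{ if }u\in Z_0,\qquad\E(u)\ge0\ \text{ if }\Pi u=0.
\]
\end{lemma}
\begin{proof}
By density, $q_0$ is negative definite on some $k_0$-dimensional $Z_0\subset C_c^\infty$. Since $q_0\ge c\|\cdot\|_2^2$ on $\ker\Pi$, the map $\Pi$ is injective on $Z_0$. The first inequality holds because $\E_t\to\frac12q_0$ uniformly on the unit sphere of $Z_0$.

If the second fails for every $r_0$, there are $t_n\to0$ and $v_n\rightharpoonup v$ with $\|v_n\|=1$, $\Pi v_n=0$ and $\E_{t_n}(v_n)<0$. Lemma \ref{lem:split} gives $\frac12q_0(v)+c_0\limsup\|v_n-v\|_2^2\le0$. So $v_n\to0$ in $L^2$, which contradicts \eqref{eq:garding}.
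\end{proof}

Whenever $\inf\se(A_\infty)>0$, let $L^2=X_-\oplus X_0\oplus X_+$ be the decomposition according to the sign of $A_\infty$, and let $Q_+$ be the projection onto $X_+$. The space $X_-\oplus X_0$ is finite-dimensional, and
\begin{align}
|z(x)|&\le C\|z\|e^{-c|x|}&&\text{for }z\in X_-\oplus X_0,\label{eq:decay}\\
\|w\|&\le C\|A_\infty w\|_2&&\text{for }w\in D(A),\ w\perp X_0.\label{eq:inverse}
\end{align}
Put $Z:=X_-\oplus X_0$ under $(R)_+$ or $(LL)_+$, and $Z:=X_-$ otherwise. Thus $\dim Z=k_\infty$. We denote by $Q_Z$ the $L^2$-orthogonal projection onto $Z$.

\begin{lemma}\label{lem:LL}
Assume $\inf\se(A_\infty)>0$ and $(LL)_\pm$. For every $\kappa>0$ there are $\nu,\rho>0$ such that
\begin{equation}\label{eq:LL1}
\pm\int_{B_n}g(\varphi+w)\varphi\ge\nu\|\varphi\|_2
\end{equation}
whenever $\rho\le n\le\infty$, $\varphi\in X_0$, $\|\varphi\|_2\ge\rho$ and $\|w\|_\infty\le\kappa$. Consequently,
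\begin{equation}\label{eq:LL2}
\pm\int_{B_n}G(\varphi)\ge\nu\|\varphi\|_2-C\quad\text{for }\varphi\in X_0,\ \rho\le n\le\infty,
\end{equation}
and $(R)_\pm$ holds for every $\theta\in(0,1/2)$.
\end{lemma}
\begin{proof}
Otherwise there are $n_j,t_j\to\infty$, functions $w_j$ with $\|w_j\|_\infty\le\kappa$, and unit vectors $\psi_j\to\psi$ in $X_0$ such that $\limsup_j\pm\int_{B_{n_j}}g(t_j\psi_j+w_j)\psi_j\le0$. By \eqref{eq:decay}, $\psi_j\to\psi$ pointwise, with an integrable majorant. Fatou's lemma then contradicts $(LL)_\pm$. Integrating \eqref{eq:LL1} with $w=0$ along rays gives \eqref{eq:LL2}. Finally, $|g(s)|\le C\min\{1,|s|\}\le C|s|^\theta$.
\end{proof}

\section{$L^2$ estimates for exterior minimizers}\label{sec:barriers}
In this section and the next we assume that $\lambda<\Lambda$, and that $X_0=\{0\}$ or $(R)_\pm$ holds. Fix $R\ge R_0$. Constants may depend on $R$.

Since $q_\infty$ is coercive on $H^1_R$, there is a unique $h\in H^1$ such that
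\[
h=1\text{ on }B_R,\qquad q_\infty(h,w)=0\text{ for all }w\in H^1_R.
\]
Testing with $h^-$ shows that $h\ge0$. For $a\ge0$ define
\[
\hat g(x,a):=\sup_{s\ne0}|g(x,s)|\min\{1,a/|s|\}.
\]
Then $|g(s)|\le\hat g(|s|)$, and $\hat g$ is nondecreasing in $a$. The quotient $\hat g(a)/a$ is nonincreasing, is at most $2\ell$, and tends to $0$ for a.e.\ $x$ as $a\to\infty$. We also have
\begin{equation}\label{eq:cross}
|G(a+b)-G(a)-G(b)|\le3\hat g(|a|)|b|\quad\text{for all }a,b\in\R.
\end{equation}
Indeed, the left side equals $|\int_0^b(g(a+s)-g(s))\,ds|$, which gives the bound for $|b|\le|a|$. For $|b|>|a|$, symmetry gives the bound $3\hat g(|b|)|a|\le3\hat g(|a|)|b|$.

\begin{lemma}\label{lem:gamma}
There is a nondecreasing unbounded function $\gamma:[1,\infty)\to[1,\infty)$ with $\gamma(M)=o(M)$ and $\|\hat g(Mh)\|_2\le C\gamma(M)$. In the resonant case one can take $\gamma(M)=M^\theta$.
\end{lemma}
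\begin{proof}
If $X_0=\{0\}$, take $\gamma(M)=M^{1/2}+\|\hat g(Mh)\|_2$ and use dominated convergence.

Under $(R)_\pm$ we have $\hat g(a)\le Ca^\theta$, so it suffices to show that $h^\theta\in L^2$. Let $\psi=\chi e^{\ve\min\{|x|,k\}}$, where $\chi$ is smooth, vanishes on $B_R$ and equals $1$ outside $B_{R+1}$. Testing with $\psi^2h$ gives
\[
2c_0\|\psi h\|_2^2\le q_\infty(\psi h)=\int|\nabla\psi|^2h^2\le2\ve^2\|\psi h\|_2^2+C.
\]
Take $\ve^2<c_0$ and let $k\to\infty$. Then $e^{\ve|x|}h\in L^2$, and $h^\theta\in L^2$ by H\"older's inequality.
\end{proof}

We fix this choice of $\gamma$.

\begin{proposition}\label{prop:barrier}
For every $M\ge1$ there are functions $b_{-M}\le0\le b_M$ in $H^1$ with the following properties.
\begin{itemize}
\item[(i)] If $b_{-M}\le u\le b_M$, then $\|g(u)\|_2\le C\gamma(M)$, with $C$ independent of $M$.
\item[(ii)] Let $u:[0,T]\to H^1$ solve $(P)_\lambda$, with $u(0)=0$ outside $B_R$ and $|u(t)|\le M$ in $B_R$ for all $t$. Then $b_{-M}\le u(t)\le b_M$ for all $t\in[0,T]$.
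\end{itemize}
\end{proposition}
\begin{proof}
Let $m=\pm M$ and $w\in H^1_R$. By $q_\infty(h,w)=0$, \eqref{eq:coercive} and \eqref{eq:cross},
\begin{align*}
\E(mh+w)-\E(mh)&=\E(w)-\int\big(G(mh+w)-G(mh)-G(w)\big)\\
&\ge c_0\|w\|^2-C\gamma(M)\|w\|.
\end{align*}
By Lemma \ref{lem:split}, $\E$ attains its minimum on $mh+H^1_R$ at some $b_m$, and
\begin{equation}\label{eq:bm}
\|b_m-mh\|\le C\gamma(M),\qquad q_\infty(b_m,w)=\int g(b_m)w\quad\text{for }w\in H^1_R.
\end{equation}
We have $\E(b_M)=\E(b_M^+)+\E(-b_M^-)$ and $b_M^-\in H^1_R$. So minimality and \eqref{eq:coercive} give $b_M\ge0$. Similarly, $b_{-M}\le0$.

(i) Put $\rho:=|b_M-Mh|+|b_{-M}+Mh|$. Then $|u|\le Mh+\rho$, and hence $|g(u)|\le\hat g(Mh)+2\ell\rho$. Now use Lemma \ref{lem:gamma} and \eqref{eq:bm}.

(ii) The function $w(t):=(u(t)-b_M)^+$ belongs to $H^1_R$, and $w(0)=0$. By \eqref{eq:bm},
\[
\frac12\frac d{dt}\|w\|_2^2=-q_\infty(w)+\int\big(g(u)-g(b_M)\big)w\le2\ell\|w\|_2^2.
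\]
Thus $w=0$. The lower bound is proved in the same way.
\end{proof}

\section{Compactness properties of the semiflow}\label{sec:compact}
Let $\Phi_t$ be the semiflow of $(P)_\lambda$ on $H^1$. In this section $\K$ is a compact subset of a finite-dimensional subspace of $C_c^\infty(\R^N)$. For $a\ge1$ put
\[
\Or(\K,a):=\{\Phi_tv:\ v\in\K,\ t\ge0,\ \E(\Phi_tv)\ge-a\}.
\]

\begin{proposition}\label{prop:compact}
Each set $\Or(\K,a)$ is relatively compact in $H^1$, and
\begin{equation}\label{eq:small}
\sup_{u\in\Or(\K,a)}\big(\|g(u)\|_2+\|Q_+u\|\big)=o(\sqrt a)\quad\text{as }a\to\infty.
\end{equation}
\end{proposition}
\begin{proof}
Choose $R\ge R_0$ so that all elements of $\K$ are supported in $B_R$. By \eqref{eq:smooth} we can fix
\[
M_0>1+2\sup\{\|\Phi_tv\|_\infty: v\in\K,\ 0\le t\le1\}.
\]
Let $v\in\K$, $u(t)=\Phi_tv$ and $\E(u(T))\ge-a$. The number $M:=\max\{M_0,\sup_{[0,T]}\|u(t)\|_\infty\}$ is finite, and Proposition \ref{prop:barrier} gives
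\begin{equation}\label{eq:gM}
\|g(u(t))\|_2\le C\gamma(M)\quad\text{for }t\in[0,T].
\end{equation}
We claim that for every $\kappa\ge1$ there is $M_\kappa$, independent of $v,T,a$, such that
\begin{equation}\label{eq:claim}
a\le\kappa\gamma(M)^2\quad\Longrightarrow\quad M\le M_\kappa.
\end{equation}

Suppose that $a\le\kappa\gamma(M)^2$ and $M>M_0$. In this paragraph constants may depend on $\kappa$. The energy identity \eqref{eq:identity} gives
\[
\sup_{[0,T]}|\E(u(t))|+\int_0^T\|\dot u\|_2^2\,dt\le C\gamma(M)^2.
\]
There is $t_1\in(1,T]$ with $\|u(t_1)\|_\infty>M/2$, and then $\|u(t_1-1)\|_2\ge cM$ by \eqref{eq:smooth}. Hence, for some $t_2\in(t_1-1,t_1)$,
\[
\|\dot u(t_2)\|_2\le C\gamma(M),\qquad\|u(t_2)\|_2\ge cM-C\gamma(M).
\]
Write $u(t_2)=\varphi+w$ with $\varphi\in X_0$ and $w\perp X_0$. Since $A_\infty w=g(u(t_2))-\dot u(t_2)$, the estimates \eqref{eq:inverse} and \eqref{eq:gM} give
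\[
\|w\|\le C\gamma(M),\qquad\|\varphi\|_2\ge cM-C\gamma(M).
\]
If $X_0=\{0\}$, this bounds $M$, because $\gamma(M)=o(M)$. In the resonant case,
\[
\Big|\int G(\varphi)\Big|\le|\E(u(t_2))|+\tfrac12|q_\infty(w)|+\|g(u(t_2))\|_2\|w\|_2+\ell\|w\|_2^2\le CM^{2\theta}.
\]
For large $M$ we have $\|\varphi\|_2\ge cM/2$, so $(R)_\pm$ bounds $M$. This proves \eqref{eq:claim}.

Thus $\gamma(M)^2\le\max\{a/\kappa,\gamma(M_\kappa)^2\}$ for every $\kappa$. In particular, $\gamma(M)=o(\sqrt a)$ uniformly in $v$ and $T$. The norm of $e^{-tA_\infty}Q_+:L^2\to H^1$ is at most $Ct^{-1/2}e^{-ct}$. Duhamel's formula and \eqref{eq:gM} therefore give $\|Q_+u(T)\|\le C\|v\|+C\gamma(M)$, and \eqref{eq:small} follows.

For fixed $a$ we also get $M\le M'$, with $M'$ independent of $v,T$. By Proposition \ref{prop:barrier}(ii), all elements of $\Or(\K,a)$ lie between $b_{-M'}$ and $b_{M'}$. Their energy is bounded above, so they are bounded in $H^1$ by \eqref{eq:garding}. Rellich's theorem and the common $L^2$ majorant show that $\Or(\K,a)$ is relatively compact in $L^2$. Finally,
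\[
\Or(\K,a)\subset\Phi_{[0,1]}(\K)\cup\Phi_1(\Or(\K,a)),
\]
and the right side is relatively compact in $H^1$ by \eqref{eq:smooth}.
\end{proof}

\begin{remark}\label{rem:PS}
Some restriction on the initial values is necessary. Let $V$ be bounded with compact support and let $\lambda=-1$. Take $0\le\rho\in C_c^\infty\setminus\{0\}$ and $w:=(1-\Delta)^{-1}\rho>0$. Take an odd $\beta\in C_c^\infty(\R)$ with $\beta(1)=1$ and $\int_0^s\beta\le0$ for all $s$. Put
\[
f(x,s):=\sum_j\rho(x-x_j)\,\beta\big(s/w(x-x_j)\big),
\]
where $x_j=j^2x_*$ and $|x_*|$ is large. Then $F\le0$, so $\lambda<0\le\Lambda$. The translates $w_j=w(\cdot-x_j)$ satisfy $(A-\lambda)w_j-f(w_j)\to0$ in $L^2$. They form a bounded Palais--Smale sequence with no convergent subsequence. Moreover, $\sup_{t\le t_j}\|\Phi_tw_j-w_j\|\to0$ for some $t_j\to\infty$, so large balls are not admissible in Rybakowski's sense. Changing $f$ for $x$ in a ball, in order to get $k_0\ne k_\infty$, affects none of this.
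\end{remark}

\begin{lemma}\label{lem:orbits}
Suppose that $0$ is an isolated $H^1$ solution of $(E)_\lambda$.
\begin{itemize}
\item[(i)] Let $v_n\in\K$, $v_n\to0$, and $-a\le\E(\Phi_tv_n)<0$ for all $t\ge0$. Then, along a subsequence and for some $t_n\to\infty$, the functions $t\mapsto\Phi_{t_n+t}v_n$ converge pointwise to an orbit from $0$.
\item[(ii)] There are positive numbers $\ve_n\to0$ and $T_n$ with the following property. If, for infinitely many $n$, the point $v_n$ belongs to
\[
\K_n:=\{v\in\K:\ \|\Phi_{T_n}v\|=\ve_n,\ \E(\Phi_{T_n}v)\ge0\},
\]
then the conclusion of (i) holds with an orbit to $0$.
\end{itemize}
\end{lemma}
\begin{proof}
Choose $\delta>0$ so that $0$ is the only solution with $\|u\|\le\delta$. Limits of trajectories are taken by Proposition \ref{prop:compact}, a diagonal argument and the continuity of $\Phi$.

(i) The $\omega$-limit set of $v_n$ consists of solutions of negative energy. So for large $n$ there is a first time $t_n$ with $\|\Phi_{t_n}v_n\|=\delta$, and $t_n\to\infty$ because $v_n\to0$. A limit $u$ of the shifted trajectories takes values in $\overline{\Or(\K,a)}$. It satisfies $\|u(0)\|=\delta$ and $\|u(t)\|\le\delta$ for $t\le0$. Its $\alpha$-limit set is therefore $\{0\}$.

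(ii) Put $\ve_n=\delta/(n+1)$ and $\mathcal C:=\{u\in\overline{\Or(\K,1)}:\|u\|\le\delta\}$. There is $\tau_n$ such that no trajectory $u:[-\tau_n,0]\to\mathcal C$ has $\|u(0)\|=\ve_n$ and $\E(u(0))\ge0$. Otherwise such a trajectory would exist on $(-\infty,0]$. It would tend to $0$ at $-\infty$, hence have constant energy $0$, and hence vanish, which is absurd.

Put $T_n=\tau_n+n$. For $v_n\in\K_n$ there is then a last time $t_n\in[n,T_n]$ with $\|\Phi_{t_n}v_n\|=\delta$. Let $u$ be a limit of the shifted trajectories. Then $\|u(0)\|=\delta$ and $u(t)\in\overline{\Or(\K,1)}$ for $t\le0$. We may assume that $T_n-t_n\to s\in[0,\infty]$. If $s=\infty$, then $u(t)\in\mathcal C$ for $t\ge0$, so $u(t)\to0$. If $s<\infty$, then $u(t)=0$ for $t\ge s$. In both cases $u$ is an orbit to $0$.
\end{proof}

\section{$L^\infty$ estimates for truncated problems}\label{sec:trunc}
Here we assume only the hypotheses in the first sentence of Theorem \ref{th:above}. In particular,
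\begin{equation}\label{eq:sublin}
|g(x,s)|\le\ve|s|+C_\ve\quad\text{for every }\ve>0.
\end{equation}
Persson's formula and a partition of unity, as in Lemma \ref{lem:split}, give a positive multiple $W$ of the indicator function of a ball such that $\inf\sigma(A_\infty+W)>0$. By \eqref{eq:growth}, the operator $(A_\infty+W)^{-1}$ is bounded in the norm of $L^\infty$.

\begin{lemma}\label{lem:Linfty}
If $u\in D(A)$ and $A_\infty u\in L^\infty$, then $\|u-\varphi\|_\infty\le C\|A_\infty u\|_\infty$ for some $\varphi\in X_0$.
\end{lemma}
\begin{proof}
Put $w=(A_\infty+W)^{-1}A_\infty u$, so that $\|w\|_\infty\le C\|A_\infty u\|_\infty$. Write $u-w=\varphi+v$ with $\varphi\in X_0$ and $v\perp X_0$. Then $A_\infty v=Ww$, and $\|v\|_2\le C\|w\|_\infty$ by \eqref{eq:inverse}. The identity $v=e^{-A_\infty}v+\int_0^1e^{-tA_\infty}Ww\,dt$ now gives $\|v\|_\infty\le C\|w\|_\infty$.
\end{proof}

Define
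\[
J_n(u):=\frac12q_\infty(u)-\int_{B_n}G(u),\qquad e_n:=\inf_{u\in H^1}\Big(J_n(u)+\frac12\int Wu^2\Big).
\]

\begin{proposition}\label{prop:trunc}
For large $n$, the functional $J_n$ has a critical point $u_n$ with
\[
\|u_n\|_\infty\le C_*,\qquad J_n(u_n)\le e_n+C_*,
\]
where $C_*$ does not depend on $n$. If $f$ is $C^1$ in $s$, then $u_n$ can be chosen with Morse index at most $k_\infty$.
\end{proposition}
\begin{proof}
By \eqref{eq:sublin} and Rellich's theorem, $e_n$ is attained at some $m_n$, and $(A_\infty+W)m_n=\mathbf 1_{B_n}g(m_n)$. Solutions in $H^1$ of such equations are bounded (see the Appendix). Hence $\|m_n\|_\infty\le C\|g(m_n)\|_\infty$, and \eqref{eq:sublin} gives $\|m_n\|_\infty\le C$.

We claim that, for large $n$ and with constants independent of $n$,
\begin{equation}\label{eq:saddle}
J_n(m_n+z)\le e_n+C-c\|z\|\quad\text{for }z\in Z.
\end{equation}
For $z\in X_-$, the estimates \eqref{eq:decay} and \eqref{eq:sublin} give
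\[
J_n(m_n+z)-J_n(m_n)\le\tfrac12q_\infty(z)+\|m_n\|_\infty\|A_\infty z\|_1+\ve\|z\|_2^2+C_\ve\|z\|_1\le-c\|z\|^2+C\|z\|.
\]
This proves the claim if $Z=X_-$. Under $(LL)_+$ the function $g$ is bounded, so for $\varphi\in X_0$,
\[
|G(m_n+\varphi)-G(m_n)-G(\varphi)|\le C\min\{1,|\varphi|\}\le C|\varphi|^{1/2}.
\]
For $z\in X_-$ we obtain, again by \eqref{eq:decay},
\[
J_n(m_n+z+\varphi)-J_n(m_n)\le-c\|z\|^2+C\|z\|-\int_{B_n}G(\varphi)+C\|\varphi\|^{1/2}.
\]
Now \eqref{eq:saddle} follows from \eqref{eq:LL2}.

Fix a large $n$. The functional $J_n$ is bounded below on $Y:=H^1\cap\ker Q_Z$, by \eqref{eq:sublin} and, under $(LL)_-$, by \eqref{eq:LL2}. It also satisfies the Palais--Smale condition. Indeed, a Palais--Smale sequence $\varphi_j+w_j$, with $\varphi_j\in X_0$ and $w_j\perp X_0$, satisfies
\[
\|w_j\|\le C\|\mathbf 1_{B_n}g(\varphi_j+w_j)\|_2+o(1).
\]
So $w_j$ is bounded, by \eqref{eq:sublin} if $X_0=\{0\}$ and by the boundedness of $g$ otherwise. Then $\int_{B_n}G(\varphi_j)$ is bounded, and so is $\varphi_j$ by \eqref{eq:LL2}. A subsequence converges because $\mathbf 1_{B_n}g:H^1\to L^2$ is compact. If $f$ is $C^1$ in $s$, then $J_n$ is $C^2$ and its Hessians are Fredholm.

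Apply Theorem \ref{th:saddle} to $J_n(m_n-Q_Zm_n+\cdot)$. By \eqref{eq:saddle} we obtain a critical point $u_n$ with the required energy and Morse index. If $X_0=\{0\}$, then Lemma \ref{lem:Linfty} and \eqref{eq:sublin} bound $\|u_n\|_\infty$. In the resonant case Lemma \ref{lem:Linfty} gives $\varphi_n\in X_0$ with $\|u_n-\varphi_n\|_\infty\le C$. Testing the equation with $\varphi_n$ gives $\int_{B_n}g(u_n)\varphi_n=0$, so $\varphi_n$ is bounded by \eqref{eq:LL1}.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Below the threshold}
We work under the assumptions of Theorem \ref{th:below} and put $\Ng:=\{u\in H^1:\E(u)<0\}$.

\begin{lemma}\label{lem:infinity}
There is $\rho>0$ such that $Z_\rho:=\{z\in Z:\|z\|\ge\rho\}\subset\Ng$. If $\K$ is as in Section \ref{sec:compact} and $a$ is large, then the inclusion of
\[
\Sigma_a:=\{u\in\Or(\K,a):\E(u)=-a\}
\]
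into $\Ng$ is homotopic in $\Ng$ to a map $\sigma Q_Z:\Sigma_a\to Z_\rho$, for some constant $\sigma\ge1$.
\end{lemma}
\begin{proof}
On $X_-$ we have $\E(z)=\frac12q_\infty(z)+o(\|z\|^2)$ as $\|z\|\to\infty$. In the resonant case \eqref{eq:decay} gives
\begin{equation}\label{eq:theta}
\|g(u)\|_2\le C\|u\|^\theta\quad\text{for }u\in X_-\oplus X_0.
\end{equation}
By Young's inequality, for $z\in X_-$ and $\varphi\in X_0$ we then have
\begin{equation}\label{eq:sandwich}
-C\|z\|^2-C(1+\|\varphi\|^{2\theta})\le\E(z+\varphi)+\int G(\varphi)\le-c\|z\|^2+C(1+\|\varphi\|^{2\theta}).
\end{equation}
So in every case $\E\to-\infty$ on $Z$, and $\rho$ exists.

Let $u\in\Sigma_a$, $w=Q_+u$ and $s\in[0,1]$. Since $q_\infty(u-sw)\le q_\infty(u)$, the estimate \eqref{eq:small} gives, for large $a$,
\[
\E(u-sw)\le-a+\|g(u)\|_2\|w\|_2+\ell\|w\|_2^2\le-a/2.
\]
This deforms $\Sigma_a$ within $\Ng$ to a bounded set of points $z+\varphi\in X_-\oplus X_0$ of energy at most $-a/2$. If $Z=X_-\oplus X_0$, these points lie in $Z_\rho$ for large $a$, and we take $\sigma=1$.

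It remains to treat $(R)_-$. By \eqref{eq:theta} there is $C_1>0$ such that
\[
\frac d{ds}\E(sz+\varphi)\le-cs\|z\|^2+C(s\|z\|+\|\varphi\|)^\theta\|z\|<0
\]
whenever $s\ge1$ and $\|z\|\ge C_1(1+\|\varphi\|^\theta)$. Where the last inequality fails, $\E$ is bounded below, by \eqref{eq:sandwich} and $(R)_-$. So for large $a$ our points satisfy it, and we can increase $s$ from $1$ to any $\sigma$ within $\Ng$. Since $\|z\|\ge C_1$ and $\varphi$ is bounded, for large $\sigma$ we have $\sigma z\in Z_\rho$ and $\E(\sigma z+t\varphi)<0$ for all $t\in[0,1]$. Decreasing $t$ to $0$ completes the homotopy.
\end{proof}

Let $D_r:=\{z\in Z_0:\|z\|\le r\}$ for $0<r\le r_0$. Fix $a>-\min_{D_{r_0}}\E$ as in Lemma \ref{lem:infinity} for $\K=D_{r_0}$, and put
\[
O_0:=\{z\in D_{r_0}:\ \E(\Phi_tz)<-a\text{ for some }t\}.
\]
This set is open in $D_{r_0}$. For $z\in O_0$ the energy decreases strictly until it has passed $-a$. Hence the time $\tau(z)$ at which it equals $-a$ is unique and continuous in $z$, and $\Phi_{\tau(z)}z\in\Sigma_a$.

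\begin{proof}[Proof of Theorem \ref{th:below}]
All $H^1$ solutions lie in $D(A)\cap L^\infty$. If $0$ is not isolated, there are infinitely many of them. So suppose that $0$ is isolated and, for contradiction, that there is no orbit from $0$ or to $0$. We use singular homology.

\emph{Step 1.} By Lemma \ref{lem:orbits}(i) there is $r$ with $\partial D_r\subset O_0$. By the flow and Lemma \ref{lem:infinity}, the inclusion $\partial D_r\to\Ng$ is homotopic to a map into $Z_\rho$.

If $k_0\ge1$, then $Z_\rho$ must be nonempty. It has the homotopy type of $S^{k_\infty-1}$, and $k_\infty\ne k_0$. So the class of $\partial D_r$ vanishes in $\tilde H_{k_0-1}(\Ng)$. If $k_0=0$, then $k_\infty\ge1$ and $\Ng\ne\emptyset$. In both cases the fundamental class $[D_r]$ of $(D_r,\partial D_r)$ vanishes in $H_{k_0}(H^1,\Ng)$.

\emph{Step 2.} This relation involves finitely many singular simplices. Take increasing finite-dimensional subspaces of $C_c^\infty$ that contain $Z_0$ and have dense union. The $H^1$-orthogonal projections onto them fix $D_r$ and converge to the identity uniformly on compact sets. Since $\Ng$ is open, there is a closed ball $\K\supset D_r$ in one of these subspaces such that
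\begin{equation}\label{eq:zero}
[D_r]=0\quad\text{in }H_{k_0}(\K,\K\cap\Ng).
\end{equation}

\emph{Step 3.} Apply Lemma \ref{lem:orbits}(ii) to this $\K$. For large $n$ we have $\K_n=\emptyset$ and $\ve:=\ve_n\le r_0$. Hence $\Phi_{T_n}$ maps $(\K,\K\cap\Ng)$ into $(\mathcal U,\Ng)$, where $\mathcal U:=\Ng\cup\{u:\|u\|\ne\ve\}$. On $(D_r,\partial D_r)$ this map is homotopic to the inclusion, because $\Phi_t(D_r)\subset\Ng\cup\{0\}$ for all $t$. By \eqref{eq:zero}, $[D_r]=0$ in $H_{k_0}(\mathcal U,\Ng)$.

Let $S^{k_0}=\operatorname{ran}\Pi\cup\{\infty\}$, and define $\Theta:\mathcal U\to S^{k_0}$ by
\[
\Theta(u)=\frac{\Pi u}{\ve-\|u\|}\ \text{ if }\|u\|<\ve,\qquad\Theta(u)=\infty\ \text{ otherwise}.
\]
By Lemma \ref{lem:link}, $\Pi u\ne0$ for $u\in\Ng$ with $\|u\|\le\ve$. So $\Theta$ is continuous and maps $\Ng$ into $S^{k_0}\setminus\{0\}$. Its restriction to $D_r$ vanishes only at $0$ and is a local homeomorphism there. Therefore $\Theta_*[D_r]\ne0$ in $H_{k_0}(S^{k_0},S^{k_0}\setminus\{0\})$. This contradiction proves that an orbit exists, and with it a nonzero solution.

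\emph{Step 4.} It remains to prove the last assertion. Let $u_n\to0$ be nonzero solutions. By \eqref{eq:smooth}, $\|u_n\|_\infty\to0$. Put $a_n:=f(u_n)/u_n$, with $a_n:=\alpha$ where $u_n=0$. Then $|a_n|\le l$ and $a_n\to\alpha$ a.e. The functions $v_n:=u_n/\|u_n\|_2$ are bounded in $H^1$ and solve $A_0v_n=(a_n-\alpha)v_n$.

If $(L_0)$ is uniform, this contradicts the invertibility of $A_0$. In any case, every weak limit point of $(v_n)$ lies in $\ker A_0$, so $v_n\rightharpoonup0$. Hence
\[
\inf\se(A)-\lambda\le\liminf_n\int a_nv_n^2\le\hat\varrho(l),
\]
and $(f3)$ fails.
\end{proof}

\begin{remark}\label{rem:CK}
The hypothesis $\ker A_0=\{0\}$ is not listed in \cite[Theorem 1.2]{CK}. It is used in the proof there, and we regard it as part of that statement. It cannot be omitted. Let $\lambda=\inf\sigma(A)<\inf\se(A)$ and $f(s)=\ve s^3/(1+|s|^3)$ with $\ve>0$ small. Then $(f3)$ and $(LL)_+$ hold, $k_0=0$ and $k_\infty=1$. A nonzero $H^1$ solution $u$ would lie in the kernel of $A-\lambda-f(u)/u$. This is impossible, since the first min-max value of that operator is negative and the second is positive.

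We also read the regularity $H^2$ stated in \cite{CK} as $D(A)$. The two spaces agree for Kato--Rellich and atomic potentials, but not for all Kato class potentials.
\end{remark}

\begin{proof}[Proof of Theorem \ref{th:odd}]
We may assume that there are finitely many $H^1$ solutions. Limit sets are connected, so every orbit from or to $0$ converges at its other end. Let $\pm y_1,\dots,\pm y_m$ be the nonzero limits of orbits from $0$ if $k_0>k_\infty$, and of orbits to $0$ if $k_0<k_\infty$. We must show that $m\ge|k_0-k_\infty|$.

Let $\K$ be a closed ball centered at $0$ in a finite-dimensional subspace of $C_c^\infty$. For $\eta>0$ consider the relatively open sets
\[
O_j^\pm:=\{v\in\K:\ \|\Phi_tv\mp y_j\|<\eta\text{ for some }t\ge0\},\qquad O_j^-=-O_j^+.
\]
We claim that $O_j^+\cap O_j^-=\emptyset$ for small $\eta$. Otherwise there are $a'$ and trajectories $u_n:[0,s_n]\to\Or(\K,a')$ with $u_n(0)\to y_j$ and $u_n(s_n)\to-y_j$. At some time $t_n$ they meet a fixed small sphere around $y_j$ that contains no solution. We may assume that $u_n(t_n)\to y$. Since $y\ne-y_j$, we have $s_n-t_n\ge s_*$ for some $s_*>0$ and all large $n$. As $\E(y_j)=\E(-y_j)$, it follows that $\E(\Phi_{s_*}y)=\E(y)$. So $y$ is a solution, a contradiction.

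Fix such an $\eta$ and define $d:\K\to\R^m$ by
\[
d_j(v):=\dist(v,\K\setminus O_j^+)-\dist(v,\K\setminus O_j^-).
\]
This map is odd and continuous, and it does not vanish on $\bigcup_j(O_j^+\cup O_j^-)$.

If $k_0>k_\infty$, take $\K=D_{r_0}$. By Lemma \ref{lem:orbits}(i), $d\ne0$ on $\partial D_r\setminus O_0$ for small $r$. By Lemma \ref{lem:infinity}, the map $z\mapsto Q_Z\Phi_{\tau(z)}z$ does not vanish on $O_0$, and it is bounded by Proposition \ref{prop:compact}. Thus
\[
z\mapsto\big(\dist(z,\K\setminus O_0)\,Q_Z\Phi_{\tau(z)}z,\ d(z)\big),
\]
with first component $0$ outside $O_0$, is an odd continuous map of $\partial D_r$ into $(Z\times\R^m)\setminus\{0\}$. The Borsuk--Ulam theorem gives $k_0\le k_\infty+m$.

If $k_0<k_\infty$, approximate $Z$ by a subspace of $C_c^\infty$ to obtain a $k_\infty$-dimensional ball $\K$ with $\E<0$ on $\partial\K$. Then $\|\Phi_tv\|\ge c>0$ for $v\in\partial\K$ and $t\ge0$. Take $\ve_n,T_n$ from Lemma \ref{lem:orbits}(ii). For large $n$ we have $d\ne0$ on $\K_n$, and $\{v\in\K:\|\Phi_{T_n}v\|<\ve_n\}$ is a symmetric open neighborhood of $0$ whose closure misses $\partial\K$. At a point of its boundary, $\Pi\Phi_{T_n}v=0$ implies $v\in\K_n$, by Lemma \ref{lem:link}. So the odd map $v\mapsto(\Pi\Phi_{T_n}v,d(v))$ has no zero on this boundary. The Borsuk--Ulam theorem gives $k_\infty\le k_0+m$.
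\end{proof}

\subsection{Above the threshold}
\begin{proof}[Proof of Theorem \ref{th:above}]
Let $u_n$ be given by Proposition \ref{prop:trunc}. For $\chi\in C_c^\infty$ we have
\[
q_\infty(\chi u_n)=\int|\nabla\chi|^2u_n^2+\int_{B_n}\chi^2u_ng(u_n),
\]
so $(u_n)$ is bounded in $H^1_{\rm loc}$. A subsequence converges, weakly in $H^1_{\rm loc}$ and a.e., to a bounded weak solution $u$ of $(E)_\lambda$. Suppose that $u=0$.

(i) Since $\lambda>\Lambda$, \eqref{eq:Lambda} and \eqref{eq:garding} give $c>0$ and $v_j\in H^1_j\setminus\{0\}$ with $\E(v_j)\le-c\|v_j\|^2$. The uniformity in $(L_0)$ gives $|F(s)-\frac12\alpha s^2|\le\ve s^2+C_{\ve}|s|^p$ for any fixed $p>2$. By the Sobolev inequality there is $r>0$ such that
\[
|\E(v)-\tfrac12q_0(v)|\le\tfrac c4\|v\|^2\quad\text{for }\|v\|\le r.
\]
If $\|v_j\|<r$, rescale $v_j$ to have norm $r$. Then $\E(v_j)\le-cr^2/2$ for all $j$.

Approximate $v_j$ by test functions supported in $\{|x|>j-1\}$, and add sufficiently many of them with disjoint supports. This gives $\psi\in C_c^\infty$ with $W\psi=0$ and $\E(\psi)<-C_*$. Since $u_n\to0$ locally,
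\[
e_n\le J_n(u_n+\psi)+\frac12\int Wu_n^2=J_n(u_n)+\E(\psi)+o(1)\le e_n+C_*+\E(\psi)+o(1),
\]
a contradiction.

(ii) For every $z\in H^1$, dominated convergence gives
\[
J_n''(u_n)[z,z]=q_\infty(z)-\int_{B_n}\partial_sg(u_n)z^2\to q_0(z).
\]
The form $q_0$ is negative definite on a subspace of dimension $k_\infty+1$. So the Morse index of $u_n$ exceeds $k_\infty$ for large $n$, again a contradiction.
\end{proof}

\subsection{At the threshold}
We first construct an equation $u''=S(x,u)$ on $\R$ with no nonzero bounded solution. For large $x$ it is a decaying perturbation of an equation with three wells of equal depth, at $0$ and $\pm3$.

Let $U$ and $\zeta$ be smooth even functions such that
\[
U(s)=\tfrac12s^2\text{ on }[0,1],\qquad U>0\text{ on }[1,2],\qquad U(s)=\tfrac12(s-3)^2\text{ on }[2,\infty),
\]
and $\zeta=0$ on $[0,1]$, $\zeta'\ge0$ on $[1,2]$, $\zeta=1$ on $[2,\infty)$. Put $U_1(s):=\zeta'(|s|)\sqrt{2U(s)}$. Let $L$ be large, $s_1:=3-\frac3{2L}$ and $\beta\in\{1,2\}$. Choose a smooth odd function $p$ such that
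\begin{gather*}
p=\sqrt{2U+2L^{-1}U_1-2L^{-2}\zeta}\quad\text{on }[0,s_1],\\
p(s)<3-s\ \text{ for }s\ge s_1,\qquad p(s)=-\beta s\ \text{ for }s\ge4.
\end{gather*}
This is possible because $p(s_1)=\frac1{2L}\in(0,3-s_1)$. Put $P(x,s):=(L-x)s+(x-L+1)p(s)$ and
\begin{equation}\label{eq:S}
S(x,s):=\begin{cases}
s,&x<L-1,\\
P_x+PP_s,&L-1\le x\le L,\\
U'(s)+x^{-1}U_1'(s)-2x^{-2}\zeta'(s),&x>L.
\end{cases}
\end{equation}
The function $S$ is odd, smooth and uniformly Lipschitz in $s$, and $S(x,s)=s$ for $|s|\le1$.

\begin{proposition}\label{prop:ode}
If $L$ is large, then the only bounded solution of $u''=S(x,u)$ on $\R$ is $0$.
\end{proposition}
\begin{proof}
A bounded solution satisfies $u'=u$ for $x\le L-1$. By uniqueness for the Cauchy problem, $u'=P(x,u)$ on $[L-1,L]$. Hence
\begin{equation}\label{eq:data}
u'(L)=p(u(L)).
\end{equation}
If $u\not\equiv0$, we may therefore assume that $u(L)>0$. For $x\ge L$ put $y=|u|$ and $\Ha:=\frac12u'^2-U(u)-x^{-1}U_1(u)$. Then $\Ha$ is constant while $y\notin(1,2)$, and for $1\le y\le 2$,
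\begin{equation}\label{eq:H}
\Ha'=x^{-2}\zeta'(y)\big(\sqrt{2U(y)}-2y'\big),\qquad y'^2=2\big(U(y)+x^{-1}U_1(y)+\Ha\big).
\end{equation}
Below, $o(1)$ tends to $0$ as $L\to\infty$, uniformly in the solution and in $x\ge L$.

Suppose that $1\le y\le2$ and $\Ha\ge-2x^{-2}$ at some point $x$. As long as $y$ stays monotone, \eqref{eq:H} shows that $\Ha$ loses at most $2x^{-2}$, so $|y'|\ge c>0$. Thus $y$ leaves $[1,2]$ monotonically and in bounded time. We call this passage outward if $y'>0$ and inward if $y'<0$. From \eqref{eq:H} we obtain two facts.
\begin{itemize}
\item[(a)] An outward passage lowers $\Ha$ by at most $2x^{-2}$. An inward passage does not lower $\Ha$.
\item[(b)] If also $\Ha\le3x^{-2}$ at the start, then $|y'|=(1+o(1))\sqrt{2U(y)}$ throughout. So an outward passage changes $\Ha$ by $(-\Delta+o(1))x^{-2}$, and an inward passage changes it by $(3\Delta+o(1))x^{-2}$. Here $\Delta\in[0,1]$ is the variation of $\zeta(y)$ along the passage.
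\end{itemize}

\emph{Step 1.} There is $x_0\ge L$ at which
\begin{equation}\label{eq:x0}
u\ge2,\qquad\xi:=u'+u-3<0,\qquad\Ha\ge-\tfrac54x_0^{-2}.
\end{equation}
If $u(L)\ge2$, take $x_0=L$. Indeed, $p(s)<3-s$ for all $s\ge2$. Moreover, $\Ha(L)=-L^{-2}$ if $u(L)\le s_1$, $\Ha(L)\ge-\frac98L^{-2}$ if $s_1\le u(L)\le3$, and $\Ha(L)>0$ if $u(L)\ge3$.

If $u(L)<2$, then $u'(L)>0$ and $\Ha(L)=-L^{-2}\zeta(u(L))$. In particular, if $u(L)<1$, then $u$ increases to $1$ with $\Ha=0$. In either case (b) shows that $u$ reaches $2$ at a point $x_0$ where $\Ha=(-1+o(1))x_0^{-2}$. There $u'=\sqrt{1+2\Ha}<1$, so \eqref{eq:x0} holds.

\emph{Step 2.} While $u\ge2$ we have $u''=u-3$, $\xi'=\xi$ and $2\Ha=\xi\,(u'-u+3)$. Since $\xi<0$, the solution returns to $2$ at some $x_1$, with $u'(x_1)=-\sqrt{1+2\Ha}$. If $\Ha<0$, then $|u'|<3-u\le1$ on $[x_0,x_1]$, and so
\[
|\Ha|\le|\xi(x_0)|=e^{x_0-x_1}|\xi(x_1)|\le2e^{x_0-x_1}.
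\]
Use this bound if $x_1-x_0>\sqrt{x_0}$, and \eqref{eq:x0} otherwise. In both cases $\Ha(x_1)\ge-\frac43x_1^{-2}$.

\emph{Step 3.} An inward passage follows. By (a) and (b) it ends with $\Ha\ge\frac32x_1^{-2}$. For $|u|\le1$ we have $u'^2=u^2+2\Ha$, so $u$ goes on decreasing and reaches $-1$ at some $x_2>x_1$. There $\Ha\ge\frac32x_2^{-2}$. By (a) and (b), the next outward passage ends with $\Ha>0$. From then on $y'\ge\sqrt{2\Ha}$, so $u$ is unbounded, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:at}]
\emph{Part (i) for $N=1$.} For $|s|\ge4$ we have $P(x,s)=\pi(x)s$, where $\pi$ is affine, $\pi(L-1)=1$ and $\pi(L)=-\beta$. Put
\[
\lambda:=-1,\qquad V:=(\pi'+\pi^2-1)\mathbf 1_{[L-1,L]},\qquad f(x,s):=(V(x)+1)s-S(x,s).
\]
Then $(E)_\lambda$ is the equation of Proposition \ref{prop:ode}, and $\inf\se(A)=0$. We have $f=Vs$ for $|s|\le1$ and $f=3\,\mathbf 1_{\{x>L\}}\operatorname{sgn}s$ for $|s|\ge4$. So $f$ is bounded, both limits are uniform, $\alpha=V$, $\omega=0$ and $A_0=-d^2/dx^2+1$.

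Let $\varphi$ solve $-\varphi''+(V+1)\varphi=0$, with $\varphi=e^x$ for $x\le L-1$. It is positive on $(-\infty,L]$, and $\varphi'(L)=-\beta\varphi(L)$. If $\beta=1$, then $\varphi$ is a positive eigenfunction. So $A_\infty\ge0$, $X_0=\R\varphi$, and $(LL)_+$ holds. If $\beta=2$, then $\varphi$ is unbounded and has exactly one zero. So $X_0=\{0\}$, and $A_\infty$ has exactly one negative eigenvalue by Sturm's oscillation theorem. In both cases $k_\infty=1$.

By \eqref{eq:S}, $\int_0^sS(x,t)\,dt\ge-Cs^2/(1+x^2)$. Hence
\begin{equation}\label{eq:onedim}
\E(v)\ge-C\int\frac{v^2}{1+x^2}\,dx\quad\text{for }v\in H^1(\R),
\end{equation}
and $\Lambda\ge\lambda$. Theorem \ref{th:below} excludes $\Lambda>\lambda$.

\emph{Part (ii).} Make two changes. For $x>L$ take $S=U'-\zeta'$. Choose $p$ smooth and odd, with $p(s)=2s$ near $0$, $p^2>2U$ on $(0,3]$, and $p(s)=-\beta s$ for $s\ge4$.

The operator $A_\infty$ and the values of $f$ for $|s|\ge4$ are unchanged, and $\alpha$ is supported in $[L-1,L]$. The solution of the equation linearized at $0$ that equals $e^x$ for $x\le L-1$ is positive and unbounded, so $\inf\sigma(A_0)>0$. Since $(U-\zeta)(3)<0$, functions equal to $3$ on long intervals show that $\Lambda<\lambda$.

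An $H^1$ solution satisfies \eqref{eq:data}, and $u'^2=2(U-\zeta)(u)$ on $[L,\infty)$. It cannot take the values $\pm3$ there, so $|u(L)|<3$. The choice of $p$ forces $u(L)=0$, and hence $u\equiv0$.

\emph{Part (i) for $N\ge2$.} We reduce to one dimension by a spectral gap, in the spirit of \cite{CHS}. Keep $V,f,\E$ from part (i), and write the points of $\R^N$ as $(x,y)\in\R\times\R^{N-1}$. By scaling a potential well we find a bounded, compactly supported $V_2$ with the following property. The operator $-\Delta_y+V_2$ has a normalized ground state $\phi>0$ with eigenvalue $\mu$, and the rest of its spectrum lies in $[\mu+\Gamma,\infty)$, where $\Gamma:=\|V\|_\infty+\ell+2$. In particular, $-\mu\ge\Gamma$ and $\phi\le Ce^{-|y|}$. Put
\[
\tilde V:=V(x)+V_2(y),\qquad\tilde\lambda:=\mu-1,\qquad\tilde f(x,y,s):=\phi(y)f\big(x,s/\phi(y)\big).
\]
Then $\tilde f$ is $\ell$-Lipschitz in $s$, $|\tilde f|\le C\phi$, and its slopes at zero and at infinity are $V(x)$ and $0$.

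Decompose $u=\phi(y)v(x)+w$, where $v=\int u\phi\,dy$. Both linearized operators respect this decomposition. On the first summand they act as in dimension one, and on the second they are at least $\ell+3$. So the assertions on spectra, indices and $(LL)_+$ carry over.

Let $u$ be a bounded solution. For large $|y|$ we have $\tilde V-\tilde\lambda\ge3$. The maximum principle and interior estimates give $|u|+|\nabla u|\le Ce^{-|y|}$. Test the equation with $\psi^2w$, where $\psi=e^{-|x|}$. Since $\tilde f(\phi v)=\phi f(v)$ is orthogonal to $w$ for each $x$, we obtain
\[
(\ell+3)\|\psi w\|_2^2-\|\psi w\|_2^2\le\int\big(\tilde f(u)-\tilde f(\phi v)\big)\psi^2w\le\ell\|\psi w\|_2^2.
\]
Thus $w=0$, and $v$ is a bounded solution of $v''=S(x,v)$. By Proposition \ref{prop:ode}, $u=0$.

The same orthogonality gives $\tilde\E(u)\ge\E(v)$ for all $u\in H^1$. If $u\in H^1_{2R}$ and $|x|\le R$, then $v(x)^2\le\int_{|y|>R}\phi^2\,dy\int u^2\,dy$. So \eqref{eq:onedim} yields
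\[
\tilde\E(u)\ge-C\Big(R^{-2}+\int_{|y|>R}\phi^2\,dy\Big)\|u\|_2^2\quad\text{for }u\in H^1_{2R}.
\]
Hence $\Lambda(\tilde V,\tilde f)\ge\tilde\lambda$, and equality follows from Theorem \ref{th:below}.
\end{proof}

\appendix
\section{Appendix}

\noindent{\bf Schr\"odinger operators.} The following facts hold for every Kato class potential, and hence also after adding a bounded function to $V$; see \cite[Section A.2 and Theorems B.1.1, B.5.1, C.3.4]{Si}. The potential is form bounded with respect to $-\Delta$, with relative bound $0$. The semigroup $e^{-tA}$ preserves positivity, is bounded on $L^\infty$ uniformly for $0\le t\le1$, and maps $L^2$ boundedly into $L^\infty$ for $t>0$. Moreover,
\begin{equation}\label{eq:growth}
\lim_{t\to\infty}t^{-1}\ln\|e^{-tA}\|_{L^\infty\to L^\infty}=-\inf\sigma(A).
\end{equation}
Eigenfunctions of discrete eigenvalues decay exponentially, pointwise. Persson's formula \cite[Theorem 3.2]{Ag} states that $\Lambda(V,0)=\inf\se(A)$.

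\medskip
\noindent{\bf The parabolic semiflow.} Since $u\mapsto f(u)$ is Lipschitz on $L^2$, equation $(P)_\lambda$ generates a global continuous semiflow on $H^1$; see \cite[Chapters 3 and 4]{He} and \cite{CK}. For $t>0$, trajectories are continuous in $D(A)$ and continuously differentiable in $L^2$. They satisfy
\begin{equation}\label{eq:identity}
\E(u(s))-\E(u(t))=\int_s^t\|\dot u\|_2^2\,d\tau.
\end{equation}
Hence the limit sets of relatively compact trajectories are nonempty, connected, and consist of solutions of $(E)_\lambda$.

Iterating Duhamel's formula gives $|\Phi_tv|\le e^{(\lambda+\ell)t}e^{-tA}|v|$. This, and the singular Gronwall lemma for the last inequality, yield
\begin{equation}\label{eq:smooth}
\sup_{0\le t\le1}\|\Phi_tv\|_\infty\le C\|v\|_\infty,\qquad\|\Phi_1v\|_\infty\le C\|v\|_2,\qquad\|\Phi_1v-\Phi_1w\|\le C\|v-w\|_2.
\end{equation}
In particular, $H^1$ solutions of $(E)_\lambda$ belong to $D(A)\cap L^\infty$.

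\medskip
\noindent{\bf Saddle points.} The first part of the next theorem is due to Rabinowitz \cite[Theorem 4.6]{Ra}. The Morse index bound is due to Lazer and Solimini \cite{LS}; see also \cite[Chapter 10]{Gh}. For $Z=\{0\}$ one takes a minimizer.

\begin{theorem}\label{th:saddle}
Let a Hilbert space be the direct sum of a finite-dimensional subspace $Z$ and a closed subspace $Y$. Let $J\in C^1$ satisfy the Palais--Smale condition, be bounded below on $Y$, and satisfy $J(z)\to-\infty$ as $\|z\|\to\infty$ in $Z$. Then $J$ has a critical point $u$ with $J(u)\le\sup_ZJ$. If $J\in C^2$ and its Hessians are Fredholm, then $u$ can be chosen with Morse index at most $\dim Z$.
\end{theorem}

\end{document}
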